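\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\mm}{{\mathbf m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\length}{length}

\begin{document}

\parindent0cm
\parskip0.6ex

\title{Multiple-Point Defective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terracini determined the surfaces on which general double points impose dependent conditions. We extend his theorem to any number of points of arbitrary multiplicities, for every linear system on every complex projective surface. If general points of multiplicity at most $m$ impose dependent conditions, then all but at most $(m-1)^2$ of the remaining sections are accounted for by a projection onto a curve or onto a surface satisfying a Laplace equation. The bound is attained by the Veronese surfaces. In every dimension we reduce the interpolation problem for many points to the problem for one point, with an error of optimal order which depends neither on the variety, nor on the linear system, nor on the number of points.
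\end{abstract}

\maketitle

Let $X$ be an irreducible complex projective variety of dimension $n$, and let $V$ be a linear system on $X$, that is, a vector space of sections of a line bundle. We do not require $X$ to be smooth, nor $V$ to be complete or very ample. When $n=2$ we write $S$ instead of $X$.

Given general points $p_1,\dots,p_r$ and integers $m_1\geq\dots\geq m_r\geq1$, consider the scheme $Z=m_1p_1+\dots+m_rp_r$ and the space $V(-Z)$ of sections having multiplicity at least $m_i$ at each $p_i$. (For $r=1$, read $m_2=1$ in the bounds below.) Set
\[
h^0=\dim V(-Z),\qquad \chi=\dim V-\length(Z),\qquad h^1=h^0-\chi .
\]
Thus $h^1$ counts the relations among the conditions imposed by $Z$. The system is \emph{defective} if $h^0$ and $h^1$ are both non-zero, and the interpolation problem asks when this happens.

For double points on surfaces the answer is classical (see \cite{Ter22}, and \cite{ChC02} for a modern proof).

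\begin{proposition}[Terracini]\label{prop:terracini}
Suppose that the system of hyperplane sections of a non-degenerate surface $S\subset\pp^N$ is defective for $r$ double points. Then either:
\begin{enumerate}
\item[1)] $S$ lies in a cone over a curve, with vertex of dimension at most $r-2$; or
\item[2)] $h^0=1$, and $S$ is the quadratic Veronese image of a surface of minimal degree in $\pp^r$.
\end{enumerate}
\end{proposition}

For higher multiplicities a single point may already impose dependent conditions. If this happens for a general point of multiplicity $k+1$, one says that $V$ satisfies a \emph{Laplace equation} of order at most $k$. Chiantini and Markwig \cite{ChM07,ChM09} treated one triple point and a complete system $|L|$ on a smooth surface. They proved that only scrolls are defective when $L$ and $L-K_S$ are very ample and $(L-K_S)^2>16$. Without such hypotheses there are other examples, even smooth ones \cite{Dye92}. Triple points which impose triple components are studied in \cite{BoC05}.

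For several points on an arbitrary variety there are asymptotic results. By Alexander and Hirschowitz \cite{AlH00}, points of bounded multiplicity are never defective for sufficiently high multiples of an ample divisor. By recent work of OpenAI \cite{Ope26a,Ope26b}, Nagata's conjecture holds, and on each polarized surface the Seshadri constant at sufficiently many very general points is maximal. These theorems do not describe the defective surfaces. Such a description is our aim.

There is one evident source of superabundance. For a subsystem $W\subseteq V$, let $o_W(t)$ be the number of conditions which \emph{one} general point of multiplicity $t$ imposes on $W$. Then
\begin{equation}\label{eq:delta}
h^0\;\geq\;\dim W(-Z)\;\geq\;\delta(W):=\dim W-\sum_{i=1}^r o_W(m_i).
\end{equation}
Geometrically, the image of $X$ under $V$ lies in a cone over its image under $W$, with a vertex of dimension $\dim(V/W)-1$. If the vertex is small and $W$ satisfies Laplace equations, then $\delta(W)>\chi$. Case 1) of Proposition~\ref{prop:terracini} is of this kind. We show that, up to a bounded error, there is no other source.

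Put $\gamma(m)=\binom{m+n-2}{n-1}$, so that $\gamma(m)=m$ on a surface. We prove the following two theorems.

\begin{theorem}\label{thm:formula}
Let $W\subseteq V$ be the span of the systems $V(-Z)$, as the general points vary. Then
\[
\delta(W)\;\leq\; h^0\;\leq\;\delta(W)+\big(\gamma(m_1)-1\big)\big(\gamma(m_2)-1\big).
\]
In particular, for every linear system on every surface,
\[
0\;\leq\;\dim V(-Z)-\max_{W\subseteq V}\Big(\dim W-\sum_{i=1}^r o_W(m_i)\Big)\;\leq\;(m_1-1)(m_2-1).
\]
\end{theorem}

So a large defect is always caused by a cone. On a surface, one relation is enough to produce the cone.

\begin{theorem}\label{thm:main}
Let $V$ be a linear system on a surface $S$, and suppose that $h^1\neq0$. Then there is a subsystem $W\subseteq V$, which is zero or satisfies a Laplace equation of order less than $m_1$, such that
\[
\delta(W)\;\leq\;h^0\;\leq\;\delta(W)+(m_1-1)\cdot\max\{0,\,m_2-1-e\},
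\]
where $e=o_W(m_1)-o_W(m_1-1)$. The subsystem $W$ is invariant under all automorphisms of $S$ which preserve $V$.

In particular, either:
\begin{enumerate}
\item[1)] $\delta(W)>0$, and the image of $S$ lies in a cone over a curve, or over a surface with a Laplace equation of order less than $m_1$, which accounts for all but at most $(m_1-1)(m_2-1)$ of the $h^0$ sections; or
\item[2)] $h^0\leq(m_1-1)(m_2-1)$.
\end{enumerate}
\end{theorem}

For double points this is the dichotomy between cones and $h^0=1$ in Proposition~\ref{prop:terracini}. The constant $(m_1-1)(m_2-1)$ in Theorem~\ref{thm:main} is sharp for all $m_1\geq m_2\geq2$ (Example~\ref{ex:veronese}). The error term in the first inequality of Theorem~\ref{thm:formula} has the correct order in every dimension $n\geq2$ (Example~\ref{ex:order}).

For triple points the cones can be listed.

\begin{corollary}\label{cor:triple}
Let $S\subset\pp^N$ be a non-degenerate surface with $N\geq 6r+3$. If $S$ is defective for $r$ triple points, then it lies in a cone over one of the following:
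\begin{enumerate}
\item[(a)] a surface with exactly one Laplace equation of order two, the vertex having dimension at most $r-2$;
\item[(b)] a surface with two Laplace equations of order two (that is, a developable surface), the vertex having dimension at most $2r-1$;
\item[(c)] a curve, the vertex having dimension at most $3r-1$.
\end{enumerate}
The vertex may be empty. Conversely, all these surfaces are defective, except possibly when the vertex in {\rm(b)} or {\rm(c)} has the largest dimension allowed. The assertion fails for $r=2$ and $N=6r+2$.
\end{corollary}

We also characterize the examples which show that Theorem~\ref{thm:main} is sharp. For $k=1$ the next statement is contained in Severi's theorem on the Veronese surface \cite{Sev01}.

\begin{theorem}\label{thm:severi}
Let $k\geq1$, and let $S\subset\pp^N$ be a non-degenerate surface satisfying no Laplace equation of order at most $2k$. Then the $k$-th osculating spaces at two general points meet if and only if $S$ is the Veronese surface $v_{2k}(\pp^2)$.
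\end{theorem}

Two questions are left open. We do not classify the surfaces with a Laplace equation, which is the one-point problem of \cite{ChM07,ChM09}. Nor do we classify case 2) of Theorem~\ref{thm:main}. In particular we do not prove Segre's conjecture on plane curves (see \cite{Cil01}). What we obtain in the plane is that every defective system has $h^0,h^1\leq(m_1-1)(m_2-1)$.

The closest earlier argument is the stationarity lemma of {\AA}dlandsvik \cite{Adl88}, Nenashev \cite{Nen17}, and Taveira Blomenhofer and Casarotti \cite{TBC23}. One adds general points one at a time, and if the number of new relations stops growing, the spans of the conditions have a common vertex. For $m$-fold points on a surface this loses about $m^2/2$ points, hence a number of conditions of order $m^4$. We prove an infinitesimal version of that lemma, in which one step changes one multiplicity by one. Differentiating with respect to the moving points is familiar from the work of Xu \cite{Xu94} and of Ein, K\"uchle and Lazarsfeld \cite{EKL95}. We apply it to the differential operators which express the relations, and the main point is that it suffices to control their principal symbols.

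Section~\ref{sec:moving} contains this lemma and the proof of Theorem~\ref{thm:formula}. In Section~\ref{sec:cones} we turn to surfaces, prove Theorem~\ref{thm:main} and Corollary~\ref{cor:triple}, and derive two maximal rank criteria. Section~\ref{sec:veronese} deals with the Veronese surfaces.


\section{Moving Osculating Spaces}\label{sec:moving}

After trivializing the line bundle on an open set, we regard $V$ as a subspace of $\C(X)$. Fix a transcendence basis of $\C(X)$. It gives local coordinates at a general point of $X$. Its pull-backs under the $r$ projections form a transcendence basis of $F=\C(X^r)$. We write $\partial_{i,1},\dots,\partial_{i,n}$ for the partial derivatives of $F$ belonging to the $i$-th factor.

These $rn$ derivations act on the $F$-vector space
\[
M=\Hom_\C(V,F)
\]
through their action on $F$. We call an $F$-subspace of $M$ \emph{constant} if it is stable under all of them. The constant subspaces are precisely the spaces
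\[
W^\perp=\{\lambda\in M\;|\;\lambda_{|W}=0\},\qquad W\subseteq V.
\]
Indeed, choose a basis of $V$ and take the reduced echelon basis of a constant subspace. A derivative of one of its vectors lies in the subspace and vanishes at all pivots, so it is zero. Hence the vectors have entries in $\C$.

Let $\varepsilon_i\in M$ be the pull-back by the $i$-th projection, i.e.\ evaluation at the generic point $p_i$. Let $\kd_i=F[\partial_{i,1},\dots,\partial_{i,n}]$ be the ring of differential operators in the $i$-th point, and let $\kd_i^k$ consist of those of order at most $k$, with $\kd_i^{-1}=0$. For $t\in\N$ and $s\in\N^r$ put
\[
O_i(t)=\kd_i^{t-1}\varepsilon_i,\qquad O(s)=\sum_{i=1}^rO_i(s_i),\qquad h(s)=\dim_F M/O(s).
\]
The rank of a matrix of rational functions is its rank at a general point. Therefore
\[
h(s)=\dim V(-s_1p_1-\dots-s_rp_r),\qquad \dim_FO_i(t)=o_V(t).
\]
With $\mm=(m_1,\dots,m_r)$ we have $h^0=h(\mm)$. By the Leibniz rule,
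\begin{equation}\label{eq:leibniz}
\partial_{j,\nu}\,O_j(t)\subseteq O_j(t+1),\qquad
\partial_{j,\nu}\,O_l(t)\subseteq O_l(t)\quad\text{for }l\neq j.
\end{equation}

Let $e_1,\dots,e_r$ be the standard basis of $\N^r$, which we order componentwise. We will follow the increments
\[
c_i(s)=h(s)-h(s+e_i),\qquad g(t)=o_V(t+1)-o_V(t)=c_i(te_i).
\]
Note that $g(t)\leq\gamma(t+1)$. The same numbers for a subsystem $W$ are denoted by $h_W$, $c_i^W$ and $g_W$.

Let $V\langle s\rangle$ be the smallest subspace of $V$ which contains $V(-\sum s_ip_i)$ for general points $p_i$. Equivalently, $V\langle s\rangle^\perp$ is the largest constant subspace of $O(s)$. For $W=V\langle s\rangle$ the definition gives
\begin{equation}\label{eq:span}
h_W(s')=h(s')\ \text{ for }s'\geq s,\qquad W\langle s'\rangle=W\ \text{ for }s'\leq s.
\end{equation}
Moreover, $V\langle s\rangle$ is invariant under every automorphism of $X$ which preserves the system $V$.

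The relations which involve the point $p_i$ are recorded by
\[
I_i(s)=\Big\{P\in\kd_i\;\Big|\;P\varepsilon_i\in\sum_{j\neq i}O_j(s_j)\Big\}.
\]
This set does not depend on $s_i$, and by \eqref{eq:leibniz} it is a left ideal. With $k=s_i$, the map $P\mapsto P\varepsilon_i$ induces an isomorphism
\begin{equation}\label{eq:symbols}
\kd_i^k\big/\big(\kd_i^{k-1}+(I_i(s)\cap\kd_i^k)\big)\;\cong\;O(s+e_i)/O(s).
\end{equation}
In other words, the principal symbols of $I_i(s)$ span a homogeneous ideal in a polynomial ring in $n$ variables over $F$, and $c_i(s)$ is the codimension of this ideal in degree $s_i$.

\begin{lemma}\label{lem:basic}
Let $s\in\N^r$.
\begin{enumerate}
\item[(a)] For $j\neq i$ we have $c_i(s+e_j)\leq c_i(s)$. In particular $c_i(s)\leq g(s_i)$.
\item[(b)] If $h(s)>0$, then $c_i(s)\geq1$ for all $i$.
\item[(c)] If $n=2$ and $c_i(s)\leq s_i$, then $c_i(s')\leq c_i(s)$ for all $s'\geq s$.
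\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $I_i(s)\subseteq I_i(s+e_j)$.

If $c_i(s)=0$, the ideal of symbols contains all forms of degree at least $s_i$. Then $h(s)=h(s+te_i)$ for all $t$, and the latter is zero for large $t$. This proves (b).

For a non-zero space $A$ of binary forms of a given degree in $\xi,\eta$ we have $\dim(\xi A+\eta A)\geq\dim A+1$. Indeed, if $f\in A$ has maximal degree in $\xi$, then $\xi f\notin\eta A$. Hence $c_i(s)\leq s_i$ implies $c_i(s+e_i)\leq c_i(s)$. Together with (a), this gives (c) by induction.
\end{proof}

The next lemma is the basis of both main theorems.

\begin{lemma}\label{lem:stationary}
Fix $s\in\N^r$ and an index $i$, and suppose that $V=V\langle s\rangle$. Assume that each $j\neq i$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $s_j=0$;
\item[(ii)] $c_i(s+e_j)=c_i(s)$;
\item[(iii)] $s_j\geq1$ and $c_i(s-e_j)=c_i(s)$.
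\end{enumerate}
Then
\[
O_i(s_i+1)\cap\sum_{j\neq i}O_j(s_j)=0.
\]
\end{lemma}

\begin{proof}
Write $\kd=\kd_i$ and $k=s_i$. To a left ideal $I$ of $\kd$ we attach the left ideal $I'$ generated by $I\cap\kd^k$, and the $F$-vector space
\[
N(I)=I'+\kd^{k-1}.
\]

We first claim that $N(I)=N(J)$ whenever $I\subseteq J$ are left ideals with the same symbols in degree $k$. The assumption means that
\[
J\cap\kd^k=(I\cap\kd^k)+(J\cap\kd^{k-1}).
\]
Left multiplication by $\partial_{i,\nu}$ maps $J\cap\kd^{k-1}$ into $J\cap\kd^k$. So $I'+(J\cap\kd^{k-1})$ is a left ideal. It contains $J\cap\kd^k$, and therefore $J'$. Thus $J'\subseteq N(I)$, and the claim follows.

Put $N=N(I_i(s))$. Let $\partial=\partial_{j,\nu}$ with $j\neq i$, and for $P\in\kd$ let $P^\partial$ be obtained by applying $\partial$ to the coefficients of $P$. This operation does not raise the order, and
\[
(QP)^\partial=Q^\partial P+QP^\partial,\qquad \partial(P\varepsilon_i)=P^\partial\varepsilon_i .
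\]
We show that $N^\partial\subseteq N$. According as (i), (ii) or (iii) holds for $j$, let $(I,J)$ be the pair
\[
\big(I_i(s),I_i(s)\big),\qquad\big(I_i(s),I_i(s+e_j)\big),\qquad\big(I_i(s-e_j),I_i(s)\big).
\]
In each case $I^\partial\subseteq J$ by \eqref{eq:leibniz}, and $N(I)=N(J)=N$ by \eqref{eq:symbols} and the claim. The product rule gives $(I')^\partial\subseteq J'$. Hence $N^\partial=N(I)^\partial\subseteq N(J)=N$.

Now let $\mathfrak a$ be the sum of all left ideals contained in $N$, which is the largest such ideal. For $\partial$ as above, $\mathfrak a+\mathfrak a^\partial$ is a left ideal by the product rule, and it lies in $N$. So $\mathfrak a^\partial\subseteq\mathfrak a$. It follows that $\mathfrak a\varepsilon_i$ is stable under the derivations of the points $p_j$ with $j\neq i$. It is stable under those of $p_i$ because $\mathfrak a$ is a left ideal. Thus $\mathfrak a\varepsilon_i$ is a constant subspace, and
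\[
\mathfrak a\varepsilon_i\;\subseteq\;I_i(s)\varepsilon_i+\kd^{k-1}\varepsilon_i\;\subseteq\;O(s).
\]
Since $V=V\langle s\rangle$, we conclude that $\mathfrak a\varepsilon_i=0$. The intersection in the statement equals $(I_i(s)\cap\kd^k)\varepsilon_i$, and $I_i(s)\cap\kd^k\subseteq I_i(s)'\subseteq\mathfrak a$. So it is zero.
\end{proof}

We apply the lemma first by lowering multiplicities.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Here $W=V\langle\mm\rangle$. By \eqref{eq:delta} only the upper bound needs a proof, and we may assume $W\neq0$. We will show the more precise inequality
\begin{equation}\label{eq:refined}
h^0\;\leq\;\delta(W)+\big(g_W(m_1-1)-1\big)\big(\gamma(m_2)-1\big).
\end{equation}
By \eqref{eq:span} we may replace $V$ by $W$. Then $V=V\langle s\rangle$ and $h(s)>0$ for all $s\leq\mm$. Put
\[
d(s)=\sum_{i=1}^r\dim O_i(s_i)-\dim O(s),
\]
so that $d(\mm)=h^0-\delta(V)$. If $j\neq1$ and $s+e_j\leq\mm$, then Lemma~\ref{lem:basic}(b) gives
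\begin{equation}\label{eq:step}
d(s+e_j)-d(s)=g(s_j)-c_j(s)\leq\gamma(m_2)-1.
\end{equation}

Start with $s=\mm-e_1$. As long as there is some $j\neq1$ with $s_j\geq1$ and $c_1(s-e_j)>c_1(s)$, replace $s$ by $s-e_j$. Throughout, $s_1=m_1-1$ and $1\leq c_1(s)\leq g(m_1-1)$. So the process ends after at most $g(m_1-1)-1$ steps. For the final vector $s$, every $j\neq1$ satisfies (i) or (iii) of Lemma~\ref{lem:stationary}, whence
\begin{equation}\label{eq:free}
O_1(m_1)\cap\sum_{j\neq1}O_j(s_j)=0.
\end{equation}

The sum $\sum_{j\neq1}O_j(s_j)$ is direct as well. Otherwise some $O_j(s_j)$ would meet $\sum_{l\neq1,j}O_l(s_l)$ non-trivially. Exchanging the first and the $j$-th factor of $X^r$, we would find that $O_1(s_j)$ meets the same sum non-trivially. As $s_j\leq m_1$, this contradicts \eqref{eq:free}.

Hence $d(s+e_1)=0$. One returns from $s+e_1$ to $\mm$ in at most $g(m_1-1)-1$ steps of the form \eqref{eq:step}, and \eqref{eq:refined} follows.
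\end{proof}

\begin{example}\label{ex:order}
For equal multiplicities $m$ and fixed $n$, the bound on $h^0-\delta(W)$ in Theorem~\ref{thm:formula} has order $m^{2n-2}$. We show that this order is attained.

For $n=2$ take the plane curves of degree $m$ with two points of multiplicity $m$. The only such curve is the $m$-fold line through the points. Powers of linear forms span $V$, so $W=V$, and $h^0-\delta(W)=\binom m2$.

Let $n\geq3$ and $m=2t$. Use affine coordinates $x,y_2,\dots,y_n$ on $\pp^n$. Let $\varphi_0,\dots,\varphi_{\rho-1}$ be the monomials of degree at most $t$ in the $y_\nu$, so that $\rho=\binom{t+n-1}{n-1}$. Consider
\[
V=\Big\{f=\sum_{k,l=0}^{\rho-1}a_{kl}\,x^k\varphi_l(y)\;\Big|\;a_{kl}=a_{lk}\Big\},\qquad r=\Big\lfloor\frac{\rho-1}{3m}\Big\rfloor .
\]
Sending $f$ to the symmetric polynomial $\tilde f=\sum a_{kl}x^kx'^{\,l}$ identifies $V$ with the forms of degree $\rho-1$ on $\Sym^2\pp^1=\pp^2$. A point $p_i$ with first coordinate $x_i$ determines the linear form $\ell_i=(x-x_i)(x'-x_i)$, which is a tangent line of the diagonal conic. We have
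\[
\ell_i^{m}\mid\tilde f\quad\Longrightarrow\quad f\in V(-mp_i)\quad\Longrightarrow\quad\ell_i^{t}\mid\tilde f .
\]
For the second implication, note that for $u<t$ the polynomial $\partial_x^uf(x_i,y)$ has degree at most $t$ and a point of multiplicity greater than $t$, so it is zero.

By the first implication, $W$ contains all multiples of $(\ell_1\cdots\ell_r)^m$. Letting the $x_i$ coincide, it contains all multiples of $\ell^{rm}$ for every tangent line $\ell$. Three distinct tangent lines are coordinates on $\pp^2$, and $\rho-1\geq3rm$, so $W=V$.

By the second implication, $h^0-\delta(V)=d(\mm)$ is at least the number of relations among the $r$ spaces of conditions $\ell_i^t\mid\tilde f$. Divisibility by a form of degree $q<\rho$ amounts to $q\rho-\binom q2$ conditions. Thus
\[
h^0-\delta(W)\;\geq\;\binom{rt}2-r\binom t2=t^2\binom r2\sim\frac{\rho^2}{72}\qquad(m\to\infty),
\]
and $\rho^2$ has order $m^{2n-2}$.
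\end{example}


\section{Cones and Laplace Equations}\label{sec:cones}

From now on $n=2$. A system $W$ satisfies a Laplace equation of order at most $k$ exactly when $g_W(k)\leq k$. By Lemma~\ref{lem:basic}(c), the function $g_W$ is then non-increasing from $k$ on.

This time we use Lemma~\ref{lem:stationary} by raising multiplicities.

\begin{proposition}\label{prop:raise}
Suppose that
\begin{equation}\label{eq:involved}
c_j(\mm-e_j)\leq m_j-1\qquad\text{for }j=1,\dots,r.
\end{equation}
Put $a=\max_jc_j(\mm-e_j)$ and $b=c_r(\mm-e_r)$. Then there is a subsystem $V'=V\langle s\rangle$ with the following properties:
\begin{enumerate}
\item[(a)] $c:=g_{V'}(m_r-1)\leq b$;
\item[(b)] $h_{V'}(\mm)=h_{V'}(m_1,\dots,m_{r-1},0)-o_{V'}(m_r)$;
\item[(c)] $h(\mm)-h_{V'}(\mm)\leq a(b-c)$, and the inequality is strict if $c<b$ and $h_{V'}(\mm)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $s=\mm-e_r$. As long as there is some $j\neq r$ with $c_r(s+e_j)<c_r(s)$, replace $s$ by $s+e_j$. Let $s$ be the final vector and $u$ the number of steps, so that $u\leq b-c_r(s)$. Put $V'=V\langle s\rangle$.

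By \eqref{eq:span} the functions $h$ and $h_{V'}$ agree on all vectors $s'\geq s$. So condition (ii) of Lemma~\ref{lem:stationary} holds for $V'$, for $i=r$ and all $j\neq r$. Hence, for the system $V'$, the space $O_r(m_r)$ meets $\sum_{j<r}O_j(s_j)$ trivially. This shows that $c=c_r^{V'}(s)=c_r(s)$, which gives (a). Since $s_j\geq m_j$ for $j<r$, it also gives (b).

Add $e_r$ to the vectors visited by the process. We obtain a chain
\[
\mm=t^0,\;t^1,\;\dots,\;t^u=s+e_r,\qquad t^{\nu+1}=t^\nu+e_{j_\nu}.
\]
As $h(t^u)=h_{V'}(t^u)$, we have
\[
h(\mm)-h_{V'}(\mm)=\sum_{\nu=0}^{u-1}\Big(c_{j_\nu}(t^\nu)-c_{j_\nu}^{V'}(t^\nu)\Big).
\]
By \eqref{eq:involved} and Lemma~\ref{lem:basic}(c), each $c_{j_\nu}(t^\nu)$ is at most $a$. Together with $u\leq b-c$, this proves the inequality in (c).

Suppose that $c<b$ and $h_{V'}(\mm)>0$. If $u=0$, the inequality is strict because $a\geq b>0$. If $u\geq1$, it is strict because $c^{V'}_{j_0}(\mm)\geq1$ by Lemma~\ref{lem:basic}(b).
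\end{proof}

We now remove the points one by one, beginning with the smallest multiplicity. The errors add up to a telescoping sum.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that \eqref{eq:involved} holds, and let $a,b$ be as in Proposition~\ref{prop:raise}. We show by induction on $r$ that there is an invariant subsystem $W$ with
\begin{equation}\label{eq:induction}
e=g_W(m_1-1)\leq b,\qquad h(\mm)\leq\delta(W)+a(b-e).
\end{equation}
For $r=1$ take $W=V$. Then $e=b$ and $h(\mm)=\delta(V)$.

Let $r\geq2$. Take $V'$ and $c$ from Proposition~\ref{prop:raise}, and put $\mm'=(m_1,\dots,m_{r-1})$. We have $c\leq b\leq m_r-1$. For $j<r$, Lemma~\ref{lem:basic} therefore yields
\[
c_j^{V'}(\mm'-e_j)\;\leq\;g_{V'}(m_j-1)\;\leq\;c\;\leq\;m_j-1 .
\]
So $V'$ and $\mm'$ satisfy \eqref{eq:involved}, with constants $a',b'\leq c\leq a$. By induction there is $W\subseteq V'$ with $e=g_W(m_1-1)\leq c$ and
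\[
h_{V'}(\mm')\leq\dim W-\sum_{j<r}o_W(m_j)+a(c-e).
\]
An automorphism which preserves $V$ preserves $V'$, and hence $W$. Using Proposition~\ref{prop:raise} and $o_W(m_r)\leq o_{V'}(m_r)$, we get
\[
h(\mm)\leq h_{V'}(\mm')-o_{V'}(m_r)+a(b-c)\leq\delta(W)+a(b-e).
\]
This proves \eqref{eq:induction}.

In general, consider the space of relations
\[
R=\Big\{(P_1,\dots,P_r)\in\bigoplus_{j=1}^r\kd_j^{m_j-1}\;\Big|\;\sum_{j=1}^rP_j\varepsilon_j=0\Big\},
\]
which has dimension $h^1>0$. Let $T$ be the set of those $j$ for which some relation has $P_j\neq0$, and let $Z_T=\sum_{j\in T}m_jp_j$. The schemes $Z$ and $Z_T$ have the same relations, so
\[
h^0=\dim V(-Z_T)-\sum_{j\notin T}\binom{m_j+1}2 .
\]
For $j\in T$, the ideal $I_j$ formed with the points of $Z_T$ contains a non-zero operator of order at most $m_j-1$. Thus $Z_T$ satisfies \eqref{eq:involved}.

Apply \eqref{eq:induction} to $Z_T$. If $m_T$ is the largest multiplicity in $Z_T$, we obtain an invariant $W$ with $e_T:=g_W(m_T-1)\leq b\leq m_T-1$. So $W$ is zero or satisfies a Laplace equation of order less than $m_1$, and $e=g_W(m_1-1)\leq e_T$. Since $o_W(m_j)\leq\binom{m_j+1}2$, we find
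\[
h^0\leq\delta(W)+a(b-e_T).
\]
If $T$ has one element, then $b=e_T$. Otherwise $a\leq m_1-1$ and $b\leq m_2-1$. In both cases the stated inequality follows.

Finally, if $h^0>(m_1-1)(m_2-1)$, then $\delta(W)>0$. In particular $\dim W\geq2$, so that $W$ maps $S$ onto a curve or a surface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triple}]
Let $V$ be the system of hyperplane sections. If it is defective, then $h^0\geq N+2-6r\geq5$. By symmetry every point occurs in a relation, so \eqref{eq:involved} holds, with $a=b\leq2$. Let $W=V'$ and $c$ be as in Proposition~\ref{prop:raise}.

Property (b) says that, for the system $W$, the space $O_r(3)$ meets the sum of the other $O_j(3)$ trivially. By symmetry the sum of all $O_j(3)$ is direct, so $h_W(\mm)=\delta(W)$. Property (c) gives $h_W(\mm)\geq h^0-4>0$, and hence $c\geq1$ by Lemma~\ref{lem:basic}. Applying (c) once more, we obtain
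\[
h^0=\delta(W)\ \text{ if }c=2,\qquad h^0\leq\delta(W)+1\ \text{ if }c=1.
\]
The triple $(g_W(0),g_W(1),g_W(2))$ is $(1,2,2)$, $(1,2,1)$ or $(1,1,1)$. These are the three cases of the statement, with $o_W(3)=5,4,3$ respectively. (For the classical description of the second case, see e.g.\ \cite{MMO13}.)

If $v=\dim(V/W)$, then $\delta(W)=N+1-v-r\cdot o_W(3)$. From $h^0\geq N+2-6r$ we get $v\leq r-1$, $v\leq2r$ and $v\leq3r$ in the three cases, and the vertex has dimension $v-1$. Conversely, if $v<(6-o_W(3))\,r$, then $h^0\geq\delta(W)>\chi>0$.

For the last assertion take $v_4(\pp^2)\subset\pp^{14}$, which is defective for two triple points by Example~\ref{ex:veronese} below. A quartic has multiplicity at most $4$ at any point. So subsystems of the three types have dimension at most $9$, $6$ and $5$, whereas the list would require at least $14$, $11$ and $9$.
\end{proof}

In many situations the cones are easily excluded. The first one is that of an irreducible group action.

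\begin{corollary}\label{cor:irreducible}
Suppose that $0$ and $V$ are the only subsystems invariant under the automorphisms of $S$ which preserve $V$. Suppose also that one general point of multiplicity $m_1$ imposes independent conditions on $V$. If $V$ is defective for $Z$, then
\[
h^0\leq(m_1-1)(m_2-1)\qquad\text{and}\qquad h^1\leq(m_1-1)(m_2-1).
\]
\end{corollary}

\begin{proof}
The subsystem of Theorem~\ref{thm:main} cannot be $V$, so it is zero. The subsystem of Theorem~\ref{thm:formula} is invariant and non-zero, so it is $V$, and $\delta(V)=\chi$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:irreducible} applies to all defective systems of plane curves of a given degree. Its first hypothesis also holds for every complete ample system on an abelian surface, since the theta group acts irreducibly (see \cite{LaB92}, Chapter~6). If $V$ and a common multiplicity $m$ are fixed, the corollary leaves at most four values of $r$ for which $V$ can be defective, because $2(m-1)^2<4\binom{m+1}2$.
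\end{remark}

Without any symmetry, it is enough to bound the multiplicity at one point.

\begin{corollary}\label{cor:rank}
Let $V$ be a linear system on a surface, and let $\mu$ be the largest multiplicity of a non-zero section of $V$ at a general point. Put $m=m_1$, and suppose that
\[
\dim V\geq m\mu+\tfrac32m^2 .
\]
Then $h^1=0$ if $\chi\geq(m-1)^2$, and $h^0=0$ if $\chi\leq-(m-1)^2$.
\end{corollary}

For a subsystem of $|L|$ on a smooth surface we have $\mu\leq L.A$ for every very ample $A$. So for the complete systems $|dA|$ the hypothesis is a lower bound on $d$ which is linear in $m$.

\begin{proof}
For the first assertion we may add general simple points until $\chi=(m-1)^2$. In both cases we then have
\[
\sum_{j\geq2}\binom{m_j+1}2\;\geq\;\dim V-(m-1)^2-\binom{m+1}2\;\geq\;m\mu .
\]

Let $W$ be a subsystem with $W(-Z)\neq0$ and $e=g_W(m-1)\leq m-1$. Then $\mu\geq m$. By Lemma~\ref{lem:basic}(c),
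\[
g_W(t)\leq e\ \text{ for }t\geq m,\qquad g_W(t)\geq\min\{t+1,e\}\geq\frac{e(t+1)}m\ \text{ for }t<m.
\]
Moreover $g_W(t)=0$ for $t>\mu$. Hence $\dim W-o_W(m)\leq e(\mu-m+1)$ and $\sum_{j\geq2}o_W(m_j)\geq e\mu$, so that
\begin{equation}\label{eq:negative}
\delta(W)\leq-e(m-1).
\end{equation}

If $\chi=(m-1)^2$ and $h^1\neq0$, then $h^0>(m-1)^2$. Theorem~\ref{thm:main} gives such a $W$ with $\delta(W)>0$, contrary to \eqref{eq:negative}.

If $\chi\leq-(m-1)^2$ and $h^0\neq0$, take $W=V\langle\mm\rangle$ and $e=g_W(m-1)$. By \eqref{eq:refined},
\[
1\leq\delta(W)+(e-1)(m-1).
\]
For $e\leq m-1$ this contradicts \eqref{eq:negative}. For $e=m$ the system $W$ has no Laplace equation of order less than $m$, so $\delta(W)\leq\chi\leq-(m-1)^2$, again a contradiction.
\end{proof}


\section{Veronese Surfaces}\label{sec:veronese}

\begin{example}\label{ex:veronese}
Let $m_1\geq m_2\geq2$, and let $V$ be the space of ternary forms of degree $m_1+m_2-2$. We may take $p_1=(1:0:0)$ and $p_2=(0:1:0)$. Then $V(-m_1p_1-m_2p_2)$ is spanned by the monomials $x^iy^jz^l$ with $i\leq m_2-2$ and $j\leq m_1-2$. Hence
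\[
h^0=(m_1-1)(m_2-1),\qquad\chi=m_1m_2-m_1-m_2,\qquad h^1=1.
\]
The only invariant subsystems are $0$ and $V$, and $V$ has no Laplace equation of order less than $m_1$. So $W=0$ in Theorem~\ref{thm:main}. The upper bound of that theorem, and the bound on $h^0$ in Corollary~\ref{cor:irreducible}, are therefore attained.
\end{example}

For $m_1=m_2=k+1$ the example shows that two general $k$-th osculating spaces of $v_{2k}(\pp^2)$ meet. It remains to prove the converse.

\begin{proof}[Proof of Theorem \ref{thm:severi}]
Let $V$ be the system of hyperplane sections, and take $r=2$. By assumption there is $Q\in\kd_2^k$ with $0\neq Q\varepsilon_2\in O_1(k+1)$. By \eqref{eq:leibniz} the space $O_1(k+1)$ is stable under $\kd_2$. So
\[
\kd_2^u\,Q\,\varepsilon_2\;\subseteq\;O_1(k+1)\cap O_2(k+u+1).
\]
For $0\leq u\leq k$ the left hand side has dimension $\binom{u+2}2$, because $\kd_2$ is a domain and $V$ has no Laplace equation of order at most $2k$.

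Taking $u=k$ we get $O_1(k+1)\subseteq O_2(2k+1)$. The latter space is stable under $\kd_1$ and contains $\varepsilon_1$, so it is all of $M$. Thus $V$ maps isomorphically onto the $2k$-jets at a general point $p$, and $\dim V=\binom{2k+2}2$. The system
\[
G_p=V(-2k\,p)
\]
has dimension $2k+1$, and its leading forms at $p$ are all the binary forms of degree $2k$.

Taking $u=k-1$ we see that a second general point of multiplicity $k+1$ imposes at most $k+1$ conditions on $G_p$. Since $\dim G_p>k+1$, Lemma~\ref{lem:basic}(b) gives $g_{G_p}(t)\geq1$ for $0\leq t\leq k$. So all these numbers are equal to $1$. In particular $g_{G_p}(1)=1$, which means that $G_p$ maps $S$ onto a curve.

We pass to a desingularization of $S$ and blow up $p$. Along the exceptional line the map given by $G_p$ is a morphism, and it embeds this line as a rational normal curve of degree $2k$. The image of $S$ must be this curve. The map onto it has a section, so its general fibre is irreducible. Hence the divisors of $G_p$ are
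\[
B_p+C_1+\dots+C_{2k},\qquad C_1,\dots,C_{2k}\in\Lambda_p,
\]
where $B_p$ is a fixed divisor not containing $p$, and $\Lambda_p$ is a linear pencil with integral general member. The members of $\Lambda_p$ pass smoothly through $p$, with distinct tangents.

Let $(p,q)$ be a general pair. Let $C$ be the unique member of $\Lambda_p$ through $q$, and let $C'$ be the unique member of $\Lambda_q$ through $p$. Both are integral, $C'$ is smooth at $p$, and $p\notin B_q$. The divisor $D=B_p+2kC$ has multiplicity at least $2k$ at $q$, so it belongs to $G_q$. As it has multiplicity $2k$ at $p$, it must equal $B_q+2kC'$. Comparing the two expressions near $p$ gives $C=C'$, and then $B_p=B_q$.

So $B_p$ is a divisor $B$ independent of the general point $p$, and two general pencils $\Lambda_p$ and $\Lambda_q$ are distinct lines in $|C|$ which meet. Such a family of lines either has a common point or lies in a plane. A curve common to all the pencils would contain a general point of $S$, which is impossible. Hence the pencils lie in a net, given by a three-dimensional space of sections $U$, and $\Lambda_p$ is given by $U(-p)$.

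The rational map from $S$ to $\pp^2$ defined by $U$ is dominant, since the members of $\Lambda_p$ have distinct tangents at $p$. Therefore $U(-p)$ is a general two-dimensional subspace of $U$, and the sections of a basis of $U$ satisfy no homogeneous relation. If $\beta$ is an equation of $B$, then $G_p=\beta\cdot\Sym^{2k}U(-p)$. These spaces span $\beta\cdot\Sym^{2k}U$, which has dimension $\binom{2k+2}2=\dim V$. Thus $V=\beta\cdot\Sym^{2k}U$, and $S=v_{2k}(\pp^2)$.
\end{proof}


\end{document}
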